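\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\newword}[1]{\emph{\textbf{#1}}}
\newcommand{\schubert}{\mathfrak{S}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\W}{\mathcal{W}}

\title{Schubert Polynomials with Schubert Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all permutations $w$ for which some complement $x^\mu\schubert_w(x^{-1})$ of the Schubert polynomial is again a Schubert polynomial, solving a problem of Fan, Guo and Liu. The criterion consists of four forbidden patterns and a system of linear inequalities read from the Rothe diagram. When it holds we construct the second permutation. The property is not inherited by patterns, so the conjectured description by pattern avoidance alone is false.
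\end{abstract}

\maketitle
\tableofcontents

%
\section{Introduction}\label{sec:intro}
%
If one inverts the variables of a Schur polynomial and clears denominators, the result is another Schur polynomial. Its shape is the complement of the original shape in a rectangle, and the identity expresses that the dual of an irreducible representation of $\mathrm{GL}_n$ is irreducible. The Schubert polynomials $\schubert_w$ of Lascoux and Sch\"utzenberger \cite{LS82} include the Schur polynomials. They too are characters, now of modules over a Borel subgroup \cite{KP04}, but this larger family is not closed under duality.

Fan, Guo and Liu \cite{FGL20} call $x^\mu\schubert_w(x^{-1})$ a \newword{complement} of $\schubert_w$, and ask when a complement is a Schubert polynomial. Their motivation was the theorem of Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS22} that normalized complements of Schubert polynomials are Lorentzian. They proved that $\mu$ must be a partition, and that the staircase $\mu=(n-1,\ldots,1,0)$ works for $w\in S_n$ exactly when $w$ avoids $132$ and $312$. For general $\mu$ they conjectured a characterization, whose criterion is avoidance of the patterns
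\begin{equation}\label{eq:six}
1432,\quad 13254,\quad 14253,\quad 24153,\quad 31524,\quad 361452.
\end{equation}
To our knowledge the general problem has remained open.

We solve it in Theorem \ref{thm:main}. If $\schubert_w$ has a Schubert complement, then $w$ avoids $1432$, $14253$, $24153$ and $31524$. For such $w$ the Schubert polynomial is a monomial times a product of Schur polynomials in intervals of variables, and any two of the intervals are nested or disjoint. What remains is an explicit system of inequalities, which says that each interval has enough room for the intervals inside it.

These inequalities cannot be replaced by patterns. No complement of $\schubert_{13254}$ is a Schubert polynomial, whereas $1325674$ contains $13254$ and
\[
\schubert_{1325674}=(x_1+x_2)\,e_3(x_1,\ldots,x_6)
\]
is its own complement. Thus neither \eqref{eq:six} nor any other list of patterns characterizes the property. We also find the strongest necessary pattern condition and the weakest sufficient one.

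Our main tool is the description of $\schubert_w$ as the character of a flagged Weyl module, due to Kra\'skiewicz and Pragacz \cite{KP04}. Fink, M\'esz\'aros and St.~Dizier \cite{FMS18} used this description to write the Newton polytope of $\schubert_w$ as a Minkowski sum over the columns of the Rothe diagram, and we use it in the same way. The polytope alone does not decide the problem, so we must also compare multiplicities on one of its faces.

Section \ref{sec:windows} introduces the columns that can occur, which we call windows, and relates them to patterns. Section \ref{sec:modules} recalls flagged Weyl modules and proves the product formula. In Section \ref{sec:newton} we read the windows of a complement from its Newton polytope, and in Section \ref{sec:tied} we rule out overlaps between them. Section \ref{sec:realize} decides which collections of windows come from a permutation. The classification and its consequences are in Section \ref{sec:main}.

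%
\section{Windows}\label{sec:windows}
%
We write $[a]=\{1,\ldots,a\}$ and $(a,c]=\{a+1,\ldots,c\}$. Every symmetric group $S_n$ is regarded as a subgroup of $S_\infty$, the group of finitely supported permutations of the positive integers. A permutation \newword{contains} a pattern if some subsequence of its one-line notation has the same relative order as the pattern, and \newword{avoids} it otherwise. None of the patterns in \eqref{eq:six} ends with its largest entry, so avoiding them does not depend on $n$.

The $j$th \newword{column} of the Rothe diagram of $w$ is
\[
C_j=C_j(w)=\{i<w^{-1}(j)\mid w(i)>j\},
\]
and its \newword{pivot} is the position $w^{-1}(j)$. A column is \newword{trivial} if it equals $[a]$ for some $a\ge0$.

\begin{definition}\label{def:window}
A \newword{window} is a set $W=[a]\cup(m,c]$ with $0\le a<m<c$. We write $W=(a,m,c)$. Its \newword{interval} is $(a,c]$, its \newword{gap} is $(a,m]$, and its \newword{block} is $(m,c]$. The \newword{dual} window is
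\[
W^*=(a,\,a+c-m,\,c).
\]
\end{definition}

So dualizing keeps the interval and exchanges the sizes of the gap and the block. We let $\W(w)$ be the multiset of those columns of $w$ that are windows. If $C_j=(a,m,c)$ has pivot $p$, then
\begin{equation}\label{eq:values}
w(i)>j\ \text{ for } i\in[a]\cup(m,c],\qquad w(i)<j\ \text{ for } i\in(a,m]\cup(c,p-1].
\end{equation}
In particular $w(c+1)\le j$.

\begin{lemma}\label{lem:cases}
Suppose $j<j'$, and that $C_j=(a,m,c)$ and $C_{j'}=(a',m',c')$ are windows. Then $a'\le a$, and exactly one of the following holds:
\begin{enumerate}[(i)]
\item $c'\le a$;
\item $m\le m'<c'\le c$;
\item $c<m'$.
\end{enumerate}
In case (iii) the pivot $p$ of $C_j$ satisfies $p\le m'$.
\end{lemma}
\begin{proof}
We have $w(a+1)<j<j'$, so $a+1\notin[a']$ and $a'\le a$. The positions in $(m',c']$ carry values greater than $j'$, so this block misses $(a,m]$ and $c+1$. It therefore lies in $[a]$, or in $(m,c]$, or to the right of $c+1$. These are the three cases. In the last one, all positions in $(c,p]$ carry values at most $j$, while $m'+1>c$ carries a value greater than $j'$. Hence $p\le m'$.
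\end{proof}

In case (i) the two intervals are disjoint and the later one is on the left. In case (iii) the earlier interval lies inside the gap of the later window. The blocks meet only in case (ii).

\begin{definition}\label{def:laminar}
Two windows of $w$ are \newword{tied} if their blocks meet and their intervals are different. We call $w$ \newword{laminar} if each of its nontrivial columns is a window and no two of its windows are tied.
\end{definition}

By Lemma \ref{lem:cases}, any two intervals of a laminar permutation are nested or disjoint.

\begin{proposition}\label{prop:patterns}
A permutation is laminar if and only if it avoids $1432$, $14253$, $24153$ and $31524$.
\end{proposition}
\begin{proof}
A column $C_j$ is neither trivial nor a window exactly when there are four positions before the pivot whose values are, in order, below, above, below and above $j$. With the pivot they form one of the patterns $14253$, $24153$, $15243$, $25143$, and the last two contain $1432$. Conversely, an occurrence of $14253$ or $24153$ produces such a column. So we may assume that all nontrivial columns are windows. It remains to show that there is a tied pair exactly when $w$ contains $1432$ or $31524$.

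Suppose $C_j$ and $C_{j'}$ are tied, in the notation of Lemma \ref{lem:cases}, and let $p,p'$ be their pivots. If $c'<c$, then $c'+1$ is in the block of $C_j$, and
\[
w(a+1)<j<w(c'+1)\le j'<w(c').
\]
So the positions $a+1<c'<c'+1<p$ form the pattern $1432$. If $c'=c$, then $a'<a$, and $p<p'$ by \eqref{eq:values}. Now
\[
w(a+1)<j<w(a'+1)<j'<w(c),
\]
so the positions $a'+1<a+1<c<p<p'$ form the pattern $31524$.

Conversely, let $i_1<\cdots<i_4$ be an occurrence of $1432$. The columns with pivots $i_3$ and $i_4$ omit $i_1$ and contain $i_2$, so $i_2$ lies in both blocks. Only one of the two intervals contains $i_3$, so the columns are tied. Finally let $i_1<\cdots<i_5$ be an occurrence of $31524$. The columns with pivots $i_4$ and $i_5$ omit $i_2$ and contain $i_3$, so $i_3$ lies in both blocks. The first contains $i_1$, which is therefore to the left of its interval. The second omits $i_1$, which is therefore in its gap. So these columns are tied as well.
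\end{proof}

\begin{lemma}\label{lem:nested}
A laminar permutation has two distinct nested intervals if and only if it contains $13254$.
\end{lemma}
\begin{proof}
Distinct nested intervals fall under case (iii) of Lemma \ref{lem:cases}. Then $c$ is in the gap of $C_{j'}$, so $w(a+1)<j<w(c)<j'<w(c')$. The positions $a+1<c<p<c'<w^{-1}(j')$ form the pattern $13254$.

Conversely, let $i_1<\cdots<i_5$ be an occurrence of $13254$. The column with pivot $i_3$ has $i_2$ in its block, and its interval does not contain $i_4$. The column with pivot $i_5$ has $i_2$ in its gap and $i_4$ in its block. The two intervals meet and are different, so they are nested.
\end{proof}

%
\section{Flagged Weyl Modules}\label{sec:modules}
%
Let $Y=(y_{il})$ be an upper triangular matrix whose entries on and above the diagonal are independent indeterminates. We grade $\mathbb C[Y]$ by giving $y_{il}$ the $i$th standard basis vector as its degree. The \newword{character} of a finite-dimensional graded subspace $V$ is
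\[
\ch V=\sum_\alpha(\dim V_\alpha)\,x^\alpha .
\]
A product of subspaces means the span of the products of their elements.

For sets $B,C$ of the same size, let $Y_{B,C}$ be the submatrix with rows $B$ and columns $C$. Its determinant is nonzero exactly when $B\le C$, meaning that for every $t$ the $t$th smallest element of $B$ is at most the $t$th smallest element of $C$. Put
\[
V(C)=\Span\{\det Y_{B,C}\mid B\le C\}.
\]
The product of these spaces over the columns of a diagram is its \newword{flagged Weyl module}. We use the following theorem in the form given in \cite{Mag98} and \cite{FMS18}.

\begin{theorem}[\cite{KP04}]\label{thm:KP}
For every permutation $w$ we have $\schubert_w=\ch\prod_j V(C_j(w))$.
\end{theorem}

For a trivial column, $V([a])$ is spanned by $y_{11}\cdots y_{aa}$. For a window $W=(a,m,c)$, we have $B\le W$ exactly when $B$ is the union of $[a]$ and a subset of $(a,c]$ of size $c-m$. Hence $V(W)=y_{11}\cdots y_{aa}\,V_W$, where
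\[
V_W=\Span\{\det Y_{B,(m,c]}\mid B\subset(a,c],\ |B|=c-m\}.
\]
Multiplying a subspace by one nonzero homogeneous polynomial multiplies its character by a monomial. So if every nontrivial column of $w$ is a window, then
\begin{equation}\label{eq:reduced}
\schubert_w=x^{\nu(w)}\,\ch\prod_{W\in\W(w)}V_W,\qquad\text{where } \nu(w)_i=|\{j\mid[i]\subset C_j(w)\}|.
\end{equation}

Given a multiset of windows and an interval $I$, let $\lambda^I$ be the partition that has one column of height $c-m$ for each window $(a,m,c)$ with interval $I$. It has fewer than $|I|$ rows. We write $x_I$ for the list of variables $x_i$ with $i\in I$.

\begin{lemma}\label{lem:product}
Let $\W$ be a multiset of windows in which windows with different intervals have disjoint blocks. Then
\[
\ch\prod_{W\in\W}V_W=\prod_I s_{\lambda^I}(x_I).
\]
\end{lemma}
\begin{proof}
The space $V_W$ involves only variables $y_{il}$ with $l$ in the block of $W$. If two subspaces involve disjoint sets of variables, then their product is isomorphic to their tensor product. So we may assume that there is just one interval, and after shifting indices that it is $[k]$. The windows are then the sets $(k-d,k]$, where $d$ runs over the column heights of $\lambda=\lambda^{[k]}$. These are the nonempty columns of the Grassmannian permutation with code $(\lambda_k,\ldots,\lambda_1)$, whose Schubert polynomial is $s_\lambda(x_1,\ldots,x_k)$ \cite{Mac91}. Now apply Theorem \ref{thm:KP}.
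\end{proof}

\begin{corollary}\label{cor:product}
If $w$ is laminar, then
\[
\schubert_w=x^{\nu(w)}\prod_I s_{\lambda^I}(x_I),
\]
where $I$ runs over the intervals of $\W(w)$.
\end{corollary}

Suppose an interval $I$ is understood and $\lambda$ has fewer than $|I|$ rows. Let $\lambda^*$ be obtained by replacing each column of height $d$ by one of height $|I|-d$. This is the effect of dualizing windows, and the classical duality reads
\begin{equation}\label{eq:schur-dual}
s_{\lambda^*}(x_I)=\Big(\prod_{i\in I}x_i\Big)^{\lambda_1}s_\lambda(x_I^{-1}).
\end{equation}

%
\section{Newton Polytopes}\label{sec:newton}
%
Throughout this section and the next we assume that
\begin{equation}\label{eq:complement}
x^\mu\schubert_w(x^{-1})=\schubert_v
\end{equation}
for some permutations $w,v$ and some exponent vector $\mu$. This relation is symmetric in $w$ and $v$. Fix $n$ so large that $w,v\in S_n$ and $\mu\in\mathbb Z^n$.

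For $S\subset[n]$, let $\rho_w(S)$ be the degree of $\schubert_w$ in the variables indexed by $S$. This is a value of the support function of the Newton polytope. Since $\mathbb C[Y]$ is a domain, Theorem \ref{thm:KP} gives, as in \cite{FMS18},
\[
\rho_w=\sum_j\rho_{C_j},\qquad\text{where } \rho_C(S)=\max\{|B\cap S|\mid B\le C\}.
\]
To remove the effect of $\mu$ we take second differences. For distinct $i,i'\in[n]\setminus S$ put
\[
E_w(S;i,i')=\rho_w(S\cup\{i\})+\rho_w(S\cup\{i'\})-\rho_w(S\cup\{i,i'\})-\rho_w(S),
\]
and define $E_C$ from $\rho_C$ in the same way. The polynomial $\schubert_w$ is homogeneous of degree $\ell(w)$, so \eqref{eq:complement} gives $\rho_v(S)=\sum_{i\in S}\mu_i-\ell(w)+\rho_w([n]\setminus S)$. Therefore
\begin{equation}\label{eq:flip}
E_v(S;i,i')=E_w(\bar S;i,i'),\qquad\text{where }\bar S=[n]\setminus(S\cup\{i,i'\}).
\end{equation}

\begin{lemma}\label{lem:corners}
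Let $C\subset[n-1]$, and set
\[
A(C)=\sum_{i=1}^{n-1}E_C([i-1];i,i+1),\qquad Z(C)=\sum_{i=1}^{n-1}E_C((i+1,n];i,i+1).
\]
Then $A(C)\le Z(C)$, with equality if and only if $C$ is trivial or a window.
\end{lemma}
\begin{proof}
Let $q=|C|$, and note that $[q]\le C$. If $i>q$, the four values of $\rho_C$ in $E_C([i-1];i,i+1)$ all equal $q$. If $i<q$, each is the size of its argument. In both cases the term vanishes. The term $i=q$ equals $\rho_C([q-1]\cup\{q+1\})-(q-1)$, which is $1$ if $C\ne[q]$ and $0$ otherwise. So $A(C)$ is $0$ for trivial $C$ and $1$ for all other $C$.

Next, $\rho_C((t,n])=|C\cap(t,n]|$ for every $t$. Let $S=(i+1,n]$. Then
\[
\rho_C(S\cup\{i,i+1\})-\rho_C(S\cup\{i+1\})=|C\cap\{i\}|.
\]
We claim that $\rho_C(S\cup\{i\})-\rho_C(S)$ is $1$ if $C$ meets $\{i,i+1\}$ and $0$ otherwise. If $i\in C$, take $B=C$. If $i\notin C$ and $i+1\in C$, take $B$ to be $C$ with $i+1$ replaced by $i$. If $C$ contains neither, then $\rho_C(S\cup\{i,i+1\})=\rho_C(S)$ already. This proves the claim. Thus $Z(C)$ counts the indices $i\ge1$ with $i\notin C$ and $i+1\in C$. There are none for trivial $C$, one for a window, and at least two for every other set.
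\end{proof}

\begin{proposition}\label{prop:dual}
Every nontrivial column of $w$ or $v$ is a window, and $\W(v)$ consists of the duals of the windows in $\W(w)$, with the same multiplicities.
\end{proposition}
\begin{proof}
Write $A(w)$ and $Z(w)$ for the sums of $A$ and $Z$ over the columns of $w$. By \eqref{eq:flip} and Lemma \ref{lem:corners},
\[
A(w)\le Z(w)=A(v)\le Z(v)=A(w).
\]
So equality holds for every column of either permutation, which proves the first statement.

A trivial column has $E_C=0$. A window $W=(a,m,c)$ with interval $I$ and block size $d$ has $\rho_W(S)=|S\cap[a]|+\min(d,|S\cap I|)$. Hence
\[
E_W(S;i,i')=\begin{cases}1&\text{if } i,i'\in I\text{ and }|S\cap I|=d-1,\\0&\text{otherwise.}\end{cases}
\]
It follows that $E_{W^*}(S;i,i')=E_W(\bar S;i,i')$, and \eqref{eq:flip} becomes
\[
\sum_{W\in\W(v)}E_W=\sum_{W\in\W(w)}E_{W^*}.
\]

It remains to see that the functions $E_W$ are linearly independent. In a nontrivial relation, choose a window $W$ with nonzero coefficient whose interval $I$ is maximal under inclusion among such windows. Let $i,i'$ be the least and greatest elements of $I$, and let $S\subset I\setminus\{i,i'\}$ have size $d-1$. Any window whose function is nonzero at $(S;i,i')$ has an interval containing $I$. So among the windows in the relation, $W$ is the only one whose function is nonzero there. This is a contradiction.
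\end{proof}

%
\section{Tied Windows}\label{sec:tied}
%
We continue to assume \eqref{eq:complement}, and now show that $w$ and $v$ are laminar. Newton polytopes are not enough for this. For example, the windows of $14352$ are $(0,1,4)$ and $(0,1,2)$, which are tied, and those of $13254$ are their duals. The two Newton polytopes are negatives of each other up to translation, but the sums of the coefficients of the two Schubert polynomials are $7$ and $8$. The first lemma says that dualizing always unties a tied pair, as it does here.

\begin{lemma}\label{lem:untie}
The two windows in a tied pair of $w$ or $v$ have the form $(a,m,c)$ and $(a,m',c')$ with $m\le m'<c'<c$. Moreover the dual $(a,m^*,c)$ of the first satisfies $c'<m^*$.
\end{lemma}
\begin{proof}
By symmetry we may suppose that the pair belongs to $w$. Let $W=(a,m,c)$ be the earlier column and $W'=(a',m',c')$ the later one. By Lemma \ref{lem:cases} we have $a'\le a$, and the block of $W'$ is contained in that of $W$. So the block sizes satisfy $d'\le d$. By Proposition \ref{prop:dual}, the duals $W^*=(a,a+d,c)$ and $W'^*=(a',a'+d',c')$ are columns of $v$. We apply Lemma \ref{lem:cases} to them. Both intervals contain $c'$, so case (i) does not occur.

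Suppose $W^*$ is the earlier of the two. Case (iii) would give $c<a'+d'<c'$, which is false. Case (ii) would give $a+d\le a'+d'$, so $a=a'$ and $d=d'$. Then the blocks of $W$ and $W'$ coincide and so do their intervals, contrary to the definition of a tied pair.

So $W'^*$ is the earlier one. This forces $a\le a'$, hence $a=a'$, and then $c'<c$ because the intervals differ. Case (ii) would require $c\le c'$. We are left with case (iii), which says that $c'<a+d=m^*$.
\end{proof}

We call $(a,c']$ the \newword{inner interval} of the tied pair. By Proposition \ref{prop:dual}, the windows of $w$ and $v$ have the same intervals. By Lemmas \ref{lem:cases} and \ref{lem:untie}, any two of these intervals are nested or disjoint.

\begin{proposition}\label{prop:laminar}
Both $w$ and $v$ are laminar.
\end{proposition}
\begin{proof}
Suppose not. Among all tied pairs of $w$ and of $v$, choose one whose inner interval $J=(a,b]$ is as short as possible. By symmetry we may assume that it is a pair of $w$. Divide $\W(w)$ into four parts:
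\begin{itemize}
\item $\mathcal A$, the windows with interval $J$;
\item $\mathcal B$, the windows whose interval is strictly contained in $J$;
\item $\mathcal C$, the windows whose interval strictly contains $J$ and whose block meets $J$;
\item $\mathcal D$, the remaining windows.
\end{itemize}
Both $\mathcal A$ and $\mathcal C$ are nonempty. A window in $\mathcal C$ and a window in $\mathcal A$ cannot be in case (i) or (iii) of Lemma \ref{lem:cases}, so they are tied. By Lemma \ref{lem:untie}, each $U\in\mathcal C$ therefore has the form
\begin{equation}\label{eq:U}
U=(a,m,c)\ \text{ with } m<b<c,\qquad U^*=(a,m^*,c)\ \text{ with } b<m^*.
\end{equation}
By the choice of $J$, no window of $\mathcal B$ is tied in $w$ to a window of $\mathcal A\cup\mathcal B\cup\mathcal C$, and the same holds for their duals in $v$.

Choose real weights $\omega_1\le\cdots\le\omega_n$ such that $\omega_i=\omega_{i+1}$ exactly when $i$ and $i+1$ both lie in $J$. Give $x^\alpha$ the weight $\sum_i\omega_i\alpha_i$. Let $F$ be the sum of the terms of greatest weight in $\schubert_w$, and let $G$ be the sum of the terms of least weight in $\schubert_v$. By \eqref{eq:complement} we have $G=x^\mu F(x^{-1})$, so
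\begin{equation}\label{eq:FG}
F(1,\ldots,1)=G(1,\ldots,1).
\end{equation}
We compute both sides from \eqref{eq:reduced}. Since $\mathbb C[Y]$ is a domain, the part of greatest weight in a product of graded subspaces is the product of their parts of greatest weight, and likewise for least weight.

For a window in $\mathcal A\cup\mathcal B$ or its dual, all the spanning minors have the same weight. Next let $W=(a_0,m_0,c_0)\in\mathcal D$. Either its interval is disjoint from $J$, or $m_0\ge b$. In both cases $\omega_{m_0}<\omega_{m_0+1}$. So the part of greatest weight in $V_W$ is spanned by the one minor with rows $(m_0,c_0]$. The part of least weight in $V_{W^*}$ is spanned by the one minor with rows $(a_0,m_0]$. Thus $\mathcal D$ contributes only monomial factors to $F$ and $G$.

Now let $U\in\mathcal C$ be as in \eqref{eq:U}. The minors of greatest weight in $V_U$ have rows $B\cup(b,c]$, where $B\subset J$ has size $b-m$. Because $Y$ is upper triangular, they equal
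\[
y_{b+1,b+1}\cdots y_{cc}\,\det Y_{B,(m,b]}.
\]
Up to a common monomial factor they span $V_{(a,m,b)}$, the space of a window with interval $J$. Let $\alpha=\lambda^J$, and let $\gamma$ be the partition with one column of height $b-m$ for each $U\in\mathcal C$. The columns of $\alpha$ and $\gamma$ together are those of $\alpha+\gamma$. Writing $k=|J|$, Lemma \ref{lem:product} gives
\begin{equation}\label{eq:F}
F(1,\ldots,1)=s_{\alpha+\gamma}(1^k)\prod_{K\subsetneq J}s_{\lambda^K}(1^{|K|}).
\end{equation}

The minors of least weight in $V_{U^*}$ are the $\det Y_{B,(m^*,c]}$, where $B\subset J$ has size $m-a$. Let $H$ be the product, over $U\in\mathcal C$, of the spaces that they span. Since $b<m^*$, the space $H$ involves only variables $y_{il}$ with $l>b$. The duals of the windows in $\mathcal A\cup\mathcal B$ involve only variables with $l\le b$. So $H$ splits off as a tensor factor, and Lemma \ref{lem:product} and \eqref{eq:schur-dual} give
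\begin{equation}\label{eq:G}
G(1,\ldots,1)=\dim H\cdot s_\alpha(1^k)\prod_{K\subsetneq J}s_{\lambda^K}(1^{|K|}).
\end{equation}

The entries $y_{il}$ with $i\in J$ and $l>b$ are all independent indeterminates. So $\mathrm{GL}_k$ acts on $H$ by operations on the rows indexed by $J$. The product of the minors with rows $(a,m]$, one for each $U\in\mathcal C$, is a nonzero highest weight vector of weight $\gamma^*$. Hence
\[
\dim H\ge s_{\gamma^*}(1^k)=s_\gamma(1^k).
\]
Together with \eqref{eq:FG}, \eqref{eq:F} and \eqref{eq:G}, this yields $s_{\alpha+\gamma}(1^k)\ge s_\alpha(1^k)s_\gamma(1^k)$.

On the other hand, Weyl's dimension formula is
\[
s_\lambda(1^k)=\prod_{1\le i<l\le k}\Big(1+\frac{\lambda_i-\lambda_l}{l-i}\Big).
\]
Each factor for $\alpha+\gamma$ is at most the product of the corresponding factors for $\alpha$ and $\gamma$. The inequality is strict for $(i,l)=(1,k)$, because $\alpha$ and $\gamma$ are nonempty and have fewer than $k$ rows. So $s_{\alpha+\gamma}(1^k)<s_\alpha(1^k)s_\gamma(1^k)$, a contradiction.
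\end{proof}

%
\section{Realizing Windows}\label{sec:realize}
%
Let $\W$ be a finite multiset of windows, any two of whose intervals are nested or disjoint. We now decide whether $\W=\W(u)$ for a laminar permutation $u\in S_N$. Here $N$ is a positive integer or $\infty$.

For an interval $I$ of $\W$ we use the following notation:
\begin{itemize}
\item $c(I)$ is the greatest element of $I$;
\item $r(I)$ is the number of windows with interval $I$;
\item $h(I)$ is the largest size of a block of such a window;
\item $g(I)$ is the largest size of a gap of such a window.
\end{itemize}
The \newword{children} of $I$ are the maximal intervals of $\W$ strictly contained in $I$. We also adjoin a formal \newword{root} $\Omega$, whose children are the maximal intervals of $\W$, and we set $c(\Omega)=N$ and $h(\Omega)=g(\Omega)=0$. A \newword{node} is an interval or the root. Every interval is regarded as strictly contained in the root.

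For a node $P$ put $M(P)=c(P)-h(P)$. When $P$ is an interval, this is the least $m$ among the windows $(a,m,c)$ with interval $P$.

\begin{proposition}\label{prop:realize}
There is a laminar $u\in S_N$ with $\W(u)=\W$ if and only if the following holds. For every node $P$, with children $J_1,\ldots,J_t$ from left to right, and every $1\le s\le t$,
\begin{equation}\label{eq:room}
c(J_s)+\sum_{q\ge s}r(J_q)+\sum_{q>s}g(J_q)\le c(P)-h(P).
\end{equation}
\end{proposition}
\begin{proof}
First suppose that $u$ exists, and fix $P$ and $s$. The pivot of any window whose interval is strictly contained in $P$ is at most $M(P)$. This is clear for the root, and for an interval it follows from case (iii) of Lemma \ref{lem:cases}. So $(c(J_s),M(P)]$ contains the pivots of all windows with intervals $J_q$ for $q\ge s$. It also contains the largest gap belonging to each $J_q$ with $q>s$.

The pivots are distinct and the gaps are pairwise disjoint. A pivot $p$ belonging to $J_q$ exceeds $c(J_q)$, so it is not in a gap of $J_{q'}$ for $q'\le q$. If $q'>q$, then the windows of $J_{q'}$ occur in earlier columns than those of $J_q$, by case (i) of Lemma \ref{lem:cases}. So their gaps carry values smaller than $u(p)$, and again do not contain $p$. Counting positions gives \eqref{eq:room}.

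Conversely, assume \eqref{eq:room}. We build $u$ by placing the values $1,2,3,\ldots$ in turn into empty positions. At the moment when $j$ is placed, the empty positions to its left form the column $C_j(u)$. Order the windows $(a,m,c)$ by decreasing $a$, break ties by increasing $c$, and break the remaining ties by increasing $m$. For each window in this order do the following.
\begin{enumerate}
\item Fill all the empty positions of the gap $(a,m]$ from left to right.
\item Fill the first empty position greater than $c$, and call it the pivot of this window.
\end{enumerate}
At the end, fill the remaining positions from left to right. Notice that a window only fills positions greater than its own $a$. Notice also that when a window with interval $I$ is reached, each window already treated has an interval contained in $I$ or entirely to the right of $I$.

We claim that for every node $P$, the windows whose intervals are strictly contained in $P$ fill only positions that are at most $M(P)$. We use induction, so assume the claim for the children $J_1,\ldots,J_t$ of $P$. Consider the positions filled by windows strictly inside $J_q$, together with those filled in step (1) by windows with interval $J_q$. By induction they all lie in the largest gap of $J_q$. They are therefore less than $c(J_q)$, which is less than $M(P)$ by \eqref{eq:room}.

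It remains to consider the pivot of a window with interval $J_s$. If it exceeds $M(P)$, then all of $(c(J_s),M(P)]$ was full before it was placed. Those positions can only have been filled in three ways: they lie in the largest gap of some $J_q$ with $q>s$, or they are pivots belonging to such a $J_q$, or they are earlier pivots belonging to $J_s$. Therefore
\[
M(P)-c(J_s)\le\sum_{q>s}g(J_q)+\sum_{q\ge s}r(J_q)-1.
\]
This contradicts \eqref{eq:room} and proves the claim.

Now consider the moment when a window $(a,m,c)$ with interval $I$ is reached. The positions in $[a]$ are empty, by our choice of order. We check that the positions in $(m,c]$ are empty too. Windows to the right of $I$ filled only positions beyond $c$. Windows strictly inside $I$ filled only positions at most $M(I)\le m$, by the claim. Earlier windows with interval $I$ filled only positions in $(a,m]$ or beyond $c$.

It follows that step (1) creates only copies of the trivial column $[a]$, and step (2) creates the column $[a]\cup(m,c]$. The final steps create empty columns. So the nontrivial columns of $u$ are exactly the windows in $\W$. The claim for the root shows that $u\in S_N$. Finally, an interval strictly contained in $I$ ends before $M(I)$ by \eqref{eq:room}. So no two windows are tied, and $u$ is laminar.
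\end{proof}

%
\section{The Classification}\label{sec:main}
%
We can now put the pieces together. Recall from Proposition \ref{prop:patterns} that a permutation avoiding the four patterns below is laminar. The notation of Section \ref{sec:realize} therefore applies to its windows.

\begin{theorem}\label{thm:main}
Let $w$ be a permutation, and let $N$ be a positive integer or $\infty$. There exist a weak composition $\mu$ and a permutation $v\in S_N$ with
\[
x^\mu\schubert_w(x^{-1})=\schubert_v
\]
if and only if the following two conditions hold.
\begin{enumerate}[(a)]
\item The permutation $w$ avoids $1432$, $14253$, $24153$ and $31524$.
\item For every node $P$ of $\W(w)$, with children $J_1,\ldots,J_t$ from left to right, and every $1\le s\le t$,
\begin{equation}\label{eq:main}
c(J_s)+\sum_{q\ge s}r(J_q)+\sum_{q>s}h(J_q)\le c(P)-g(P).
\end{equation}
\end{enumerate}
In that case the possible $v$ are exactly the laminar permutations in $S_N$ whose windows are the duals of those of $w$, and
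\begin{equation}\label{eq:mu}
\mu_i=\nu(w)_i+\nu(v)_i+\sum_{I\ni i}r(I).
\end{equation}
\end{theorem}
\begin{proof}
Dualizing every window preserves the intervals and the numbers $r(I)$, and it exchanges $h(I)$ with $g(I)$. So \eqref{eq:main} is the inequality \eqref{eq:room} for the multiset of dual windows.

Suppose $\mu$ and $v$ exist. By Proposition \ref{prop:laminar}, both $w$ and $v$ are laminar, and Proposition \ref{prop:patterns} gives (a). By Proposition \ref{prop:dual}, the windows of $v$ are the duals of those of $w$. Proposition \ref{prop:realize} then gives (b).

Conversely, suppose (a) and (b) hold. Proposition \ref{prop:realize} constructs a laminar $v\in S_N$ whose windows are the duals of those of $w$. The partition $\lambda^I$ has $r(I)$ columns. So for any such $v$, Corollary \ref{cor:product} and \eqref{eq:schur-dual} give
\[
\schubert_v=x^{\nu(v)}\prod_I s_{(\lambda^I)^*}(x_I)
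=x^{\nu(v)}\prod_I\Big(\prod_{i\in I}x_i\Big)^{r(I)}s_{\lambda^I}(x_I^{-1})
=x^\mu\schubert_w(x^{-1}),
\]
with $\mu$ as in \eqref{eq:mu}.
\end{proof}

When $N=\infty$ the inequalities at the root are vacuous. We say that $w$ is \newword{complementable} if it satisfies the conditions of the theorem for $N=\infty$.

As a first example, $13254$ has the windows $(0,1,2)$ and $(0,3,4)$. At the node $[4]$, inequality \eqref{eq:main} reads $2+1\le4-3$, which fails. The permutation $1325674$ has the windows $(0,1,2)$ and $(0,3,6)$, both of which are self-dual. At the node $[6]$ the inequality reads $2+1\le6-3$, which holds. Here we may take $v=w$ and $\mu=(2,2,1,1,1,1,0)$.

For an example with disjoint intervals, $361452$ has the window $(2,3,5)$ and two copies of $(0,1,2)$. The only inequalities are those at the root, and they say that $N\ge7$. The construction in Proposition \ref{prop:realize} gives $v=4712536$. Indeed
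\begin{align*}
\schubert_{361452}&=x_1^2x_2^2\,h_2(x_1,x_2)\,e_2(x_3,x_4,x_5),\\
\schubert_{4712536}&=x_1^3x_2^3\,h_2(x_1,x_2)\,e_1(x_3,x_4,x_5),
\end{align*}
and these are complements of each other for $\mu=(7,7,1,1,1)$.

The first example shows that complementability is not inherited by patterns. The next result says precisely how much patterns can detect.

\begin{corollary}\label{cor:patterns}
\begin{enumerate}[(a)]
\item Every pattern contained in $w$ is complementable if and only if $w$ avoids $1432$, $14253$, $24153$, $31524$ and $13254$.
\item Some complementable permutation contains $w$ if and only if $w$ avoids $1432$, $14253$, $24153$ and $31524$.
\end{enumerate}
\end{corollary}
\begin{proof}
None of the five patterns in (a) is complementable. A permutation avoiding all five is laminar, and its distinct intervals are disjoint by Lemma \ref{lem:nested}. So only the root can have children, and the permutation is complementable. Its patterns avoid the same five patterns, which proves (a).

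In (b), necessity follows from Theorem \ref{thm:main}. For the converse, let $w$ be laminar and let $P$ be one of its intervals. Replace the entry in position $c=c(P)$ by an increasing run of $K+1$ consecutive values, and adjust the other values to obtain a permutation. This permutation contains $w$. It is still laminar, because none of the four patterns has adjacent entries of the form $i,i+1$. Its columns are obtained from those of $w$ by stretching position $c$ into $K+1$ positions and repeating the column whose pivot is $c$. So the intervals correspond to the old ones, with the same inclusions.

The children of $P$ and their pivots lie to the left of $c$, and so do the gaps of $P$. Thus the right side of \eqref{eq:main} at $P$ increases by $K$ and the left sides do not change. For large $K$ all the inequalities at $P$ hold.

Let $Q$ be an interval that does not contain $P$. Then $c\notin Q$, since an interval strictly inside $P$ ends before $M(P)$. The pivots of the children of $Q$ lie in $Q$, so none of their columns is repeated. The two sides of each inequality at $Q$ are therefore unchanged, or both increase by $K$. Treating the intervals one at a time, with each interval before those that contain it, we arrive at a complementable permutation containing $w$.
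\end{proof}

\begin{remark}\label{rem:conjecture}
If $v$ may be any permutation, Corollary \ref{cor:patterns} shows that avoiding the patterns \eqref{eq:six} is sufficient, even without the last one, but not necessary.

One may instead require $v$ to lie in the same group $S_n$ as $w$, which is the case $N=n$ of Theorem \ref{thm:main}. This accounts for the pattern $361452$, whose Schubert complements need seven letters. In this version the criterion \eqref{eq:six} is neither necessary nor sufficient. It is not necessary because of $1325674$. For sufficiency, consider $w=58361472$, with windows
\[
(4,5,7),\qquad(2,3,4),\qquad(0,1,2),\qquad(0,1,2).
\]
This permutation is laminar and its distinct intervals are disjoint, so it avoids the first five patterns. It also avoids $361452$. Indeed, the entry playing the role of $1$ would have to be $1$ itself, followed by $4,7,2$; the role of $3$ would then be played by $3$, and no entry larger than $7$ follows it. Nevertheless the inequality at the root with $s=1$ reads $2+4+3\le N$. So no complement of $\schubert_w$ is the Schubert polynomial of a permutation in $S_8$.
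\end{remark}

\end{document}
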